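# Loop, toral and Kummer torsors in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k$ be a field with characteristic exponent $p$ and separable closure $k_s$. Let $G$ be a smooth $k$-group scheme with reductive identity component $G^\circ$. The étale group $G/G^\circ$ may be infinite. These are the groups studied by Chernousov, Gille and Pianzola in [CGP]. For a $G$-torsor $E$, put $G_E=\operatorname{Aut}_G(E)$. The torsor is *toral* if $G_E^\circ$ has a maximal torus. Put
$$R=k[t_1^{\pm1},\dots,t_n^{\pm1}],\qquad X=\operatorname{Spec}R,\qquad F=k((t_1))\cdots((t_n)),$$
$$R^t=\bigcup_{(m,p)=1}k_s[t_1^{\pm1/m},\dots,t_n^{\pm1/m}],\qquad F^t=F\otimes_RR^t,\qquad \pi=\operatorname{Gal}(R^t/R).$$
A torsor or torus over $R$ (resp. $F$) is *tame* if it is split by $R^t$ (resp. $F^t$). A *tame loop torsor*, called $p'$-geometric in [CGP], is one given by a continuous cocycle $\pi\to G(k_s)$.

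### Known results

In characteristic zero:

- Loop and toral torsors over $X$ coincide, and they correspond bijectively to torsors over $F$. This is the acyclicity theorem of Gille and Pianzola [GP].
- Every torsor over $X$ is a Zariski form of a unique loop torsor [CGP2].
- Totally isotropic torsors are loop (Stavrova [St]).

In positive characteristic, the case $n=1$ is treated in [CGP1] when the characteristic is good for $G$. Gille [Gi] extends the comparison with $F$ to tame loop torsors over any field. The recent description of torsors over $F$ in [ORS, §2] assumes $k=\bar k$ and good characteristic.

The best comparison of loop and toral torsors that I know is [CGP, Theorem 6.1]. It states that

1. a tame loop torsor has a tame maximal torus;
2. a tame torsor with a maximal torus split by a Galois cover of degree prime to $p$ is a tame loop torsor.

The converse of the first statement is false, and [CGP, Corollary 6.3] obtains an equivalence only when $\operatorname{Gal}(k_s/k)$ has order prime to $p$.

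### New results

We close this gap and extend all three characteristic-zero theorems to tame torsors, with no condition on $k$ or $p$. The key is to allow inseparable Kummer covers.

For **every** $m\ge1$, let $S_m=\operatorname{Spec}k[u_1^{\pm1},\dots,u_n^{\pm1}]$, where $u_i^m=t_i$. Let $D_m=\mu_m^n$ be the kernel of the isogeny $S_m\to X$. Given a $G$-torsor $P$ over $k$ and a homomorphism $\varphi:D_m\to G_P$, put
$$E(P,\varphi)=(S_m\times P)/D_m,\qquad d\cdot(u,y)=(du,\varphi(d)y).$$
We call this a *Kummer torsor of level $m$*. The level can be replaced by any multiple.

A cocycle $\pi\to G(k_s)$ amounts to a Galois cocycle together with an equivariant homomorphism from the geometric part of $\pi$ [GP, §3]. Hence **the tame loop torsors are the Kummer torsors of level prime to $p$**.

Let $f:X\to X$ be the $k$-morphism $t_i\mapsto t_i^p$.

**Theorem A.** *Let $E$ be a $G$-torsor over $X$.*

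*(1) The following are equivalent:*

- *(a) $E$ is Kummer;*
- *(b) $E$ is tame and $G_E^\circ$ has a tame maximal torus;*
- *(c) $E/G^\circ$ is tame and $G_E^\circ$ has a tame maximal torus.*

*If the torus in (c) is split by a Galois cover of degree $e$, the level can be chosen with $p$-part dividing $e$.*

*(2) The following are equivalent:*

- *(a′) $E$ is a tame loop torsor;*
- *(b′) $E$ satisfies (b), and $(f^r)^*E\cong E$ for some $r\ge1$;*
- *(c′) $E$ is Kummer, and for one (equivalently, every) presentation $E\cong E(P,\varphi)$, the group $\varphi(D_m^\circ)$ lies in a split $k$-torus of $G_P$ centralized by $\varphi$.*

Part (1) contains both statements of [CGP, Theorem 6.1].

**Theorem B (acyclicity).**

*(1) Restriction to $F$ is a bijection from the classes of Kummer torsors over $X$ onto the set $H^1(F^t/F,G)$ of all tame classes.*

*(2) Let $(P,\varphi)$ and $(P',\varphi')$ have the same level $m$. Their torsors are isomorphic over $X$, or equivalently over $F$, if and only if there are an isomorphism $z:P\to P'$ and a $k$-homomorphism $\lambda:S_m\to G_P$ commuting with $\varphi$ such that*
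$$z^{-1}\varphi'(d)z=\lambda(d)\varphi(d)\qquad(d\in D_m).$$

For $\mathrm{PGL}_d$, this is closely related to the correspondence between tame and graded division algebras [HW].

A parabolic subgroup is *strictly proper* if it contains no simple factor of any geometric fibre. We call a reductive group *totally isotropic* if it has such a subgroup.

**Theorem C (all tame torsors).**

*(1) A $G$-torsor over $X$ is tame if and only if it is Zariski-locally isomorphic to a Kummer torsor. That Kummer torsor is unique up to isomorphism.*

*(2) A tame torsor $E$ is itself Kummer if $n=1$, or if $(G_E^\circ)_F$ is totally isotropic.*

There is also a result over a general base. Call a finite $k$-group scheme *admissible* if it has a chain of normal subgroups in which each successive quotient is either infinitesimal of multiplicative type, or a form of a cyclic group of order prime to $p$. Finite diagonalizable groups are admissible.

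**Theorem D.** *Let $Y$ be a geometrically connected noetherian $k$-scheme, $y\in Y(k)$, and $E$ a $G$-torsor over $Y$.*

*(1) Let $\mathcal T$ be a maximal torus of $G_E^\circ$, and let $(P,T)$ be the fibre of $(E,\mathcal T)$ at $y$. Suppose the two pairs become isomorphic over a connected Galois cover of $Y$ whose degree has $p$-part $q$. Then $E\cong Q\times^\Sigma P$, where $Q$ is a torsor under a finite $k$-subgroup $\Sigma\subset G_P$ that is an extension of an étale group by $T[q]$.*

*(2) If $E\cong Q\times^\Sigma P$ for a $G$-torsor $P$ over $k$, an admissible $\Sigma\to G_P$ and a $\Sigma$-torsor $Q$, then $E$ is toral.*

Reductions to finite subgroups under hypotheses on Picard groups appear in [CGR] and [GiPa, §3].

Section 6 shows that inseparable levels and the tameness of the torus are both necessary. It also gives a counterexample to Theorem 4.3(ii) of the arXiv version of [CGP], for which Theorem D(1) is a substitute. None of the main theorems of [CGP] is used below.

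**Conventions.** Actions, fixed points and stability are scheme-theoretic. For a finite diagonalizable group $D$, taking invariants is exact. An action of $D$ on a torus factors through $D/D^\circ$, so a cocharacter is $D$-fixed once it is $D(k_s)$-fixed. We call this *rigidity of tori*.

## 2. Maximal tori

The first lemma extends the Borel–Serre–Mostow theorem (see [Se, Theorem 3″]) to non-smooth groups.

**Lemma 1.** *Let $H$ be a reductive $k$-group.*

*(i) A connected subgroup $C\subset H$ of multiplicative type lies in a maximal torus.*

*(ii) An admissible group $\Sigma$ acting on $H$ stabilizes a maximal $k$-torus.*

*Proof.* If a linearly reductive group scheme $C$ acts on $H$, then $(H^C)^\circ$ is smooth and reductive [PRG, A.8.10, A.8.12]. In (i), $C$ is central in $Z_H(C)^\circ$, so it lies in every maximal torus of that group.

For (ii), use induction on the length of the chain. Length zero is Grothendieck's theorem on the existence of maximal tori. Let $C$ be the first term of the chain. By induction, $\Sigma/C$ stabilizes a maximal torus $T_1$ of $(H^C)^\circ$. It suffices to show that $Z_H(T_1)$ is a maximal torus of $H$, which can be checked over $\bar k$.

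If $C$ is cyclic of order prime to $p$, this is a standard property of semisimple automorphisms ([Ste, 7.5], [DM, Théorème 1.8]). If $C$ is infinitesimal, it acts through $\operatorname{Aut}(H)^\circ=H_{\rm ad}$. By (i) it centralizes a maximal torus of $H$, so $T_1$ is already maximal in $H$. ∎

**Proof of Theorem D(2).** Twist a $\Sigma$-stable maximal torus of $G_P^\circ$ by $Q$. ∎

**Lemma 2.** *Let $B$ be $R$ or $F$. Fix a maximal $k$-torus $T\subset G$ and put $N=N_G(T)$. Let $E$ be a $G$-torsor over $B$ such that $E/G^\circ$ is tame, and let $\mathcal T\subset G_E^\circ$ be a tame maximal torus. Then $(E,\mathcal T)$ is the twist of $(G,T)$ by a continuous cocycle $\pi\to N(B^t)$.*

*Proof.* The points of $E$ that identify $T$ with $\mathcal T$ form an $N$-torsor $E_N$. The homomorphism of étale groups $N/T\to G/G^\circ\times\operatorname{Aut}(T)$ is injective. Hence $E_N/T$ is open and closed in $E/G^\circ\times\operatorname{Isom}(T,\mathcal T)$.

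Over $B^t$, the latter is a disjoint union of copies of the connected scheme $\operatorname{Spec}B^t$. So $E_N/T$ has a $B^t$-point. This point lifts to $E_N$, because $T$ splits over $B^t$ and $\operatorname{Pic}(B^t)=0$. ∎

### An affine action

Let $\widetilde Y\to Y$ be a connected pro-Galois cover with group $\Pi$ that dominates $Y_{k_s}$. Let $N$ be a smooth $k$-group whose identity component $T$ is a torus. Then $N(\widetilde Y)=T(\widetilde Y)N(k_s)$. Consequently $N(\widetilde Y)/N(k_s)$ is a principal homogeneous set under
$$X_*(T)\otimes\mathcal U,\qquad \mathcal U=\mathcal O(\widetilde Y)^\times/k_s^\times.$$
A cocycle $c:\Pi\to N(\widetilde Y)$ defines an affine action $\gamma*a=c_\gamma\gamma(a)$ on this set. It therefore defines a class $\rho(c)\in H^1(\Pi,X_*(T)\otimes\mathcal U)$, where the action on $X_*(T)$ is twisted by $c$.

A coset $aN(k_s)$ is fixed exactly when $a^{-1}c_\gamma\gamma(a)\in N(k_s)$ for all $\gamma$. Thus $\rho(c)=0$ if and only if $c$ is cohomologous to a cocycle with values in $N(k_s)$.

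**Proof of Theorem D(1).** Replacing $G$ by $G_P$, assume that $P$ is trivial. Put $N=N_G(T)$, and let $\widetilde Y$ be the universal cover. The pair $(E,\mathcal T)$ gives an $N$-torsor $E_N$, trivial at $y$, and a cocycle $c$.

By restriction and corestriction, the degree of the given cover kills $\rho(c)$. Since $\widetilde Y$ is simply connected, $\mathcal U$ is uniquely divisible by integers prime to $p$. Hence $q\rho(c)=0$.

Put $N'=N/T[q]$. The map $X_*(T)\to X_*(T/T[q])$ is $q$ times an isomorphism. So $E_N/T[q]$ is given by a cocycle $c'$ with values in $N'(k_s)$.

The point $y$ gives a decomposition $\Pi=I\rtimes\operatorname{Gal}(k_s/k)$. As the fibre at $y$ is trivial, we may conjugate $c'$ to be trivial on the second factor. Then $c'|_I$ is a continuous Galois-equivariant homomorphism. Its image defines a finite étale subgroup $\Sigma'\subset N'$ containing all values of $c'$. Therefore $E_N$ reduces to the preimage $\Sigma$ of $\Sigma'$. ∎

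**Proof of Theorem A(1).**

(a)⇒(b). Write $m=qm'$, where $q$ is the $p$-part of $m$. Over $S_{m'}$, the $D_m$-torsor $S_m\to X$ reduces to $D_m^\circ$. By Lemma 1(i), $\varphi(D_m^\circ)$ lies in a torus. Over $k_s[S_{m'}]$ this torus splits, $P$ is trivial, and the Picard group vanishes. So $E$ is tame.

By Lemma 1(ii), $G_P^\circ$ has a $D_m$-stable maximal torus. Its twist is a maximal torus of $G_E^\circ$. By rigidity of tori, the twist splits over $k_s[S_{m'}]$.

(b)⇒(c) is clear.

(c)⇒(a). It suffices to lift the translation action of some $S_m$ on $X$ to the torsor $E$. Indeed, let $P$ be the fibre at $1$, and let $\varphi(d)$ be the action of $d^{-1}$ on $P$. The action map $S_m\times P\to E$ then identifies $E$ with $E(P,\varphi)$.

Take the cocycle $c$ from Lemma 2. Here $\mathcal U$ is the group of monomials. It equals $\bigcup_{(m',p)=1}\frac1{m'}\mathbb Z^n$, with trivial action of $\pi$. Write
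$$c_\gamma=\lambda_\gamma(u)\,n_\gamma,\qquad \lambda_\gamma\in X_*(T)\otimes\mathcal U,\quad n_\gamma\in N(k_s).$$
The affine action is $\gamma*x=\lambda_\gamma+n_\gamma\gamma(x)$, and it extends to $X_*(T)\otimes\mathbb Q^n$.

Its linear part is the monodromy of $\mathcal T$. The kernel of the monodromy acts by translations with finite orbits, hence trivially. So the action factors through a group of order dividing $e$. The barycentre $x$ of the orbit of $0$ satisfies
$$\lambda_\gamma+n_\gamma\gamma(x)=x,\qquad x\in X_*(T)\otimes\tfrac1e\mathcal U.\tag{1}$$

Let $q$ be the $p$-part of $e$. Choose a finite Galois extension $\ell/k$ splitting $T$ and an integer $m'$ prime to $p$ such that:

- $R'=\ell[S_{m'}]$ is Galois over $R$, and $c$ is defined over $R'$;
- $x$ is a homomorphism $S_{m,\ell}\to T_\ell$, where $m=qm'$.

Let $S_m$ act on $\operatorname{Spec}R'\times G$ by $s(u,g)=(su,x(s)g)$. Equation (1) gives
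$$c_\gamma(su)\cdot\gamma(x)(s)=x(s)\cdot c_\gamma(u).$$
This says that the action commutes with the descent datum. It therefore descends to $E$. ∎

## 3. Isomorphisms between Kummer torsors

In this section $D=D_m$.

**Lemma 3.** *Let $D$ act on a reductive $k$-group, and let $Q$ be a stable parabolic subgroup with unipotent radical $U$. Every equivariant $U$-torsor over an affine $k$-scheme with $D$-action has an equivariant section. In particular, $Q$ has a stable Levi subgroup.*

*Proof.* The group $U$ has a canonical filtration with vector quotients on which the automorphisms of $Q$ act linearly [SGA3, XXVI.2.1]. An equivariant torsor under such a quotient has an invariant section, since taking invariants is exact. Apply this successively to the quotients. For the last assertion, the Levi subgroups of $Q$ form a $U$-torsor [SGA3, XXVI.1.9]. ∎

**Lemma 4.** *Let $H$ be a reductive group scheme and $\mathfrak h=\operatorname{Lie}(H_{\rm ad})$. Sending a parabolic subgroup to the Lie algebra of its image in $H_{\rm ad}$ is a monomorphism $\operatorname{Par}(H)\to\operatorname{Grass}(\mathfrak h)$.*

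*Proof.* It suffices to check injectivity on points and tangent vectors in geometric fibres. Two parabolic subgroups share a maximal torus and are determined by their roots. This gives injectivity on points.

The tangent map at $\mathfrak q$ is the bracket map $\mathfrak h/\mathfrak q\to\operatorname{Hom}(\mathfrak q,\mathfrak h/\mathfrak q)$. It is injective because every root of an adjoint group is a primitive character, and so has nonzero differential. ∎

Put $F_m=k((u_1))\cdots((u_n))$, so that $\operatorname{Spec}F_m\to\operatorname{Spec}F$ is a $D$-torsor. Let $v$ be the rank $n$ valuation of $F_m$ and $V$ its valuation ring, whose residue field is $k$.

The $D$-action is the grading of $F_m$ by exponents modulo $m$. Both $V$ and its maximal ideal are graded. So $D$ acts on $\operatorname{Spec}V$ and fixes the closed point. The next lemma is the usual going-down argument.

**Lemma 5.** *A proper $k$-scheme $Z$ with a $D$-action and an equivariant $F_m$-point has a $D$-fixed $k$-point.*

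*Proof.* The point extends to $\operatorname{Spec}V$. The extension is equivariant because $Z$ is separated and $k[D]\otimes V\to k[D]\otimes F_m$ is injective. Restrict it to the closed point. ∎

**Lemma 6 (Cartan decomposition).** *If $H$ is reductive with split maximal torus $T$, then $H(F_m)=H(V)T(F_m)H(V)$.*

*Proof.* Use induction on $n$, the case $n=0$ being trivial. Write $F_m=K((u))$ and $V=V'+uK[[u]]$. The kernel $H^+$ of $H(K[[u]])\to H(K)$ lies in $H(V)$ and is normalized by $H(K)$. By the classical Cartan decomposition over $K[[u]]$, each $H(V)$-double coset contains an element $a\mu(u)b$ with $a,b\in H(K)$ and $\mu\in X_*(T)$.

Let $M=Z_H(\mu)$, and let $MU^\pm$ be the opposite parabolic subgroups defined by $\mu$. Then $\mu(u)U^+(K)\mu(u)^{-1}$ and $\mu(u)^{-1}U^-(K)\mu(u)$ lie in $H^+$. Since flag varieties are proper and $V'$ is a valuation ring,
$$H(K)=H(V')M(K)U^-(K)=U^+(K)M(K)H(V').$$
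Decompose $a$ and $b$ accordingly, and absorb their unipotent factors into $H^+$. The double coset then meets $M(K)\mu(u)$. Conclude by the induction hypothesis for $M$, which commutes with $\mu(u)$. ∎

**Proposition 7.** *Let $D$ act on a reductive $k$-group $H$. Let $Z$ be an equivariant right $H$-torsor over $k$ with an equivariant point $g\in Z(F_m)$. Then there are $z\in Z(k)$ and a homomorphism $\lambda:S_m\to H^D$ such that $d\cdot z=z\lambda(d)$ for $d\in D$.*

*Proof.* Use induction on $\dim H$.

*Case 1: $H$ has a proper $D$-stable parabolic subgroup $Q$.* Choose a stable Levi subgroup $M$. By Lemma 5, $Z/Q$ has a fixed $k$-point. This gives an equivariant reduction $Z_Q$ of $Z$ to $Q$. The scheme $Z_Q/M$ is a torsor under the unipotent radical of the parabolic subgroup $\operatorname{Aut}_Q(Z_Q)\subset\operatorname{Aut}_H(Z)$. Lemma 3 thus gives an equivariant reduction $Z_M$ to $M$.

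Twist everything by $\operatorname{Spec}F_m\to\operatorname{Spec}F$. Equivariant $F_m$-points become $F$-points. Over a field, the inclusion of a Levi subgroup of a parabolic subgroup is injective on $H^1$ [SGA3, XXVI.2.3, 5.10]. Hence $Z_M$ has an equivariant $F_m$-point, and induction applies.

*Case 2: $H$ has no such subgroup.* Put $\mathfrak h=\operatorname{Lie}(H_{\rm ad})$ and $\mathfrak h'=Z\times^H\mathfrak h$. The point $g$ defines an equivariant isomorphism $g_*:\mathfrak h\otimes F_m\to\mathfrak h'\otimes F_m$. Let $\mathfrak q\subset\mathfrak h$ be the image under reduction of
$$(\mathfrak h\otimes V)\cap g_*^{-1}(\mathfrak h'\otimes V).$$
This subspace is $D$-stable, and its formation commutes with finite extensions of $k$.

Choose a finite Galois extension $\ell/k$ splitting $H$ and $Z$, with $D(\ell)=D(k_s)$. Put $V_\ell=V\otimes_k\ell$. By Lemma 6,
$$g=a\,\lambda(u)\,b,\qquad a\in Z(V_\ell),\quad b\in H(V_\ell),$$
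where $\lambda$ is a homomorphism from $S_{m,\ell}$ to a split maximal torus. Let $\mathfrak t\subset\mathfrak h_\ell$ be the zero weight space of this torus and $\bar b$ the reduction of $b$. Then
$$\operatorname{Ad}(\bar b)\,\mathfrak q_\ell=\mathfrak t\oplus\bigoplus_{v(\alpha(\lambda(u)))\ge0}\mathfrak h_\alpha.$$
This is the Lie algebra of a parabolic subgroup. By Lemma 4 and descent, $\mathfrak q$ comes from a $D$-stable parabolic $k$-subgroup. So $\mathfrak q=\mathfrak h$. It follows that $\alpha\circ\lambda=1$ for every root $\alpha$, that is, $\lambda$ is central.

Thus $g\in Z(V_\ell)\lambda(u)$. This property determines the central homomorphism $\lambda$, because a nontrivial monomial is not a unit of $V_\ell$. By uniqueness, $\lambda$ is fixed by $\operatorname{Gal}(\ell/k)$. Since $g$ is equivariant, $\lambda$ is also fixed by $D(\ell)$. By rigidity of tori, it is a $D$-fixed $k$-homomorphism.

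Now $a'=g\lambda(u)^{-1}$ lies in $Z(V)$ and satisfies $d\cdot a'(u)=a'(du)\lambda(d)$ on $D\times\operatorname{Spec}V$. Its reduction is the required $z$. ∎

**Proof of Theorem B(2).** Given $z$ and $\lambda$, the map $(u,y)\mapsto(u,z\lambda(u)y)$ descends to an isomorphism over $X$.

Conversely, an isomorphism over $F$ is an equivariant $F_m$-point $g$ of $\operatorname{Isom}(P,P')$, for the action $d\cdot z=\varphi'(d)z\varphi(d)^{-1}$. Put $H=G_P^\circ$. The scheme $\operatorname{Isom}(P,P')/H$ is étale over $k$, and $k$ is algebraically closed in $F_m$. So the image of $g$ in this scheme is a $D$-fixed $k$-point. Its preimage is an equivariant $H$-torsor containing $g$. Apply Proposition 7. ∎

This also proves injectivity in Theorem B(1).

**Proof of Theorem A(2).** If $\varphi$ kills $D_m^\circ$, then $E(P,\varphi)$ has level prime to $p$, and so is a tame loop torsor.

The map $(u,y)\mapsto(u^p,y)$ shows that $f^*E(P,\varphi)\cong E(P,\varphi^p)$. If $m$ is prime to $p$, choose $r$ with $p^r\equiv1\pmod m$. This proves (a′)⇒(b′). Under (b′), we have $E\cong E(P,\varphi^{p^{rj}})$ for all $j$, and $\varphi^{p^{rj}}$ kills $D_m^\circ$ for large $j$. This proves the converse.

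Assume (a′), and take any presentation $(P,\varphi)$. Raising the level does not change $\varphi(D_m^\circ)$. After doing so, Theorem B(2) gives $\lambda$ commuting with $\varphi$ such that $\lambda\varphi$ kills $D_m^\circ$. Thus $\varphi(D_m^\circ)$ lies in the split torus $\lambda(S_m)$.

Conversely, let $A$ be a split torus as in (c′). Characters of $D_m^\circ$ extend to $S_m$. So $\varphi^{-1}|_{D_m^\circ}$ extends to a homomorphism $\lambda:S_m\to A$. Then $E\cong E(P,\lambda\varphi)$, and $\lambda\varphi$ kills $D_m^\circ$. ∎

## 4. Tame torsors over $F$ are Kummer

Inflation–restriction and the additive Hilbert 90 give the following fact.

> (∗) If a finite group $\Pi$ acts on a field $L$ of characteristic exponent $p$, with kernel of order prime to $p$, then $H^1(\Pi,W)=0$ for every semilinear representation $W$ over $L$.

We also use the following results of Bruhat and Tits ([BT1, 3.2.4], [BT2, 4.2.12, §4.6]). Let $H$ be a *split* reductive group over $L((u))$, where $L$ is any field.

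- A finite group of semilinear automorphisms of $H$ preserving the valuation fixes a point of the reduced building.
- Each point defines, compatibly with such automorphisms, a smooth affine model of $H$ over $L[[u]]$ with connected fibres.
- The geometric unipotent radical of the special fibre is defined over $L$. The quotient by it is split reductive of the same rank as $H$.

Put $K_j=k((t_1))\cdots((t_j))$, and define $K_j^t$ as we defined $F^t$. The one-variable case of the next result belongs to the theory of tame descent (compare [Pr]). The auxiliary group $A$ is what makes the induction work.

**Proposition 8.** *Let $H$ be a reductive $K_j$-group split by $K_j^t$. Let $A$ be a finite diagonalizable group of order prime to $p$ acting on $H$. Then $H$ has an $A$-stable maximal torus split by $K_j^t$.*

*Proof.* For $j=0$ this is Lemma 1. Let $j\ge1$ and $K=K_{j-1}$. Choose $m$ prime to $p$ and a finite Galois extension $L/K$ inside $K^t$ such that $H$ splits over $L((u))$, where $u^m=t_j$. We may assume that $A'=A\times\mu_m$ is constant over $L$.

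The group $\Pi=A'(L)\rtimes\operatorname{Gal}(L/K)$ acts semilinearly on $H_{L((u))}$. A fixed point in the building gives a model $\mathcal H$ over $L[[u]]$ with a $\Pi$-action. Its special fibre descends to a $K$-group $\mathcal H_0$ with an $A'$-action. Let $U$ be the unipotent radical of $\mathcal H_0$. By induction, $\mathcal H_0/U$ has an $A'$-stable maximal torus $T_0$ split by $K^t$.

*Lifting to $\mathcal H_0$.* We claim that the preimage $B$ of $T_0$ has an $A'$-stable maximal $K$-torus. By induction on the derived length of $U$, it suffices to treat an extension $B$ of a torus by a smooth connected commutative unipotent group $U$.

The maximal tori of $B_{K_s}$ are then conjugate under $U(K_s)$ [PRG, A.2.10]. They form a principal homogeneous set under $U(K_s)/U^{T_0}(K_s)$. This group is a vector space in characteristic zero and has $p$-power exponent otherwise. So it is uniquely divisible by $|A'|$.

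Take any maximal $K$-torus of $B$. The barycentre of its $A'(K_s)$-translates is fixed by $A'(K_s)$ and by the Galois group. It is the required torus $T_1$, and $T_1\cong T_0$.

*Lifting to $\mathcal H$.* The subgroups of multiplicative type of $\mathcal H$ are parametrized by a smooth $L[[u]]$-scheme [SGA3, XI.4.1]. The lifts modulo $u^{i+1}$ of a $\Pi$-fixed point modulo $u^i$ form an affine space over $L$. By (∗), one of these lifts is $\Pi$-fixed.

In the limit, $(T_1)_L$ lifts to a $\Pi$-stable torus of $\mathcal H$. If a finite extension $L'/L$ inside $K^t$ splits $T_1$, then $L'[[u]]$ splits this lift. Its generic fibre is a maximal torus, and it descends to the required torus of $H$. ∎

**Proof of surjectivity in Theorem B(1).** Let $E$ be a tame torsor over $F$. Proposition 8 gives a tame maximal torus of $G_E^\circ$. By Lemma 2, $E$ is given by a cocycle $c:\Pi\to N(L)$, where
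$$L=\ell((u_1))\cdots((u_n))\subset F^t,\qquad \Pi=\operatorname{Gal}(L/F).$$
Let $R'=\ell[u_1^{\pm1},\dots,u_n^{\pm1}]$, and let $\mathfrak m$ be the maximal ideal of the rank $n$ valuation ring of $L$. Then $L^\times=R'^\times\times(1+\mathfrak m)$. After enlarging $\ell$, the torus $T$ is split and $c$ takes values in
$$T(L)N(\ell)=T^+\rtimes N(R'),\qquad T^+=X_*(T)\otimes(1+\mathfrak m).$$
Let $c'$ be the projection of $c$ to $N(R')$.

With $L_i=\ell((u_1))\cdots((u_i))$, we have
$$1+\mathfrak m=\prod_{i=1}^n\bigl(1+u_iL_{i-1}[[u_i]]\bigr).$$
So $T^+$, with its action twisted by $c'$, is a finite product of complete filtered $\Pi$-modules. Their graded pieces are semilinear representations over $\ell$. By (∗) and successive approximation, $H^1(\Pi,{}_{c'}T^+)=0$.

Hence $c$ is cohomologous to $c'$. The cocycle $c'$ defines a tame torsor over $X$ with a tame maximal torus. That torsor is Kummer by Theorem A(1). ∎

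## 5. Proof of Theorem C

Let $E$ be a tame torsor over $X$. By Theorem B, there is a unique Kummer torsor $E_0=E(P,\varphi)$ with $(E_0)_F\cong E_F$. Put $H=G_P^\circ$ and $\mathcal H=G_{E_0}^\circ$.

The scheme $\operatorname{Isom}(E_0,E)/\mathcal H$ becomes constant over $R^t$. Its $R$-points and its $F$-points are therefore the $\pi$-fixed elements of the same set. Hence:

> (∗∗) Every isomorphism $(E_0)_F\to E_F$ lies in an $\mathcal H$-subtorsor of $\operatorname{Isom}(E_0,E)$ defined over $X$.

### Step 1: if $n=1$, then $E\cong E_0$

By Theorem B for the variable $t^{-1}$, the restriction of $E$ to $k((t^{-1}))$ comes from some $E(P',\varphi')$. Take a common level $m$, and put $D=\mu_m$.

Pull back a subtorsor given by (∗∗) to $S_m$. We obtain an equivariant $H$-torsor that is equivariantly trivial over $k((u))$. Over $k((u^{-1}))$, it is the base change of a $D$-stable component of $\operatorname{Isom}(P,P')$. Beauville–Laszlo gluing [BL] extends it to an equivariant $H$-torsor $\mathcal Z$ on $\mathbb P^1_k$, with a fixed $k$-point $z_0$ above $0$.

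Over $\bar k$, every $H$-torsor on $\mathbb P^1$ is induced from $\mathcal O(1)$ by a cocharacter (Grothendieck–Harder; see [An]). Consider the subsheaf of $\mathcal Z\times^H\operatorname{Lie}(H_{\rm ad})$ generated by global sections. It is $D$-stable. Over $\bar k$ it is the sum of the nonnegative weight bundles of the cocharacter. By Lemma 4, it comes from a $D$-stable parabolic subgroup of $\operatorname{Aut}_H(\mathcal Z)$.

Through $z_0$, the fibre of this subgroup at $0$ is a stable parabolic subgroup $Q\subset H$. We get an equivariant reduction $\mathcal Z_Q$ containing $z_0$. Let $U$ be the unipotent radical of $Q$, and put $M=Q/U$.

Over $\bar k$, the $M$-torsor $\mathcal Z_Q/U$ is induced from $\mathcal O(1)$ by a central cocharacter $\nu$. The degrees of the line bundles attached to the characters of $M$ determine $\nu$. So $\nu$ is defined over $k$ and, by rigidity of tori, is $D$-fixed.

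Twist $\mathcal Z_Q/U$ through $\nu$ by the equivariant line bundle $\mathcal O(-[\infty])$. This does not change its restriction to $\mathbb A^1$, and it makes the torsor geometrically trivial. The sections of a geometrically trivial $M$-torsor on $\mathbb P^1$ form an $M$-torsor over $k$. Evaluation identifies this torsor equivariantly with the fibre at $0$.

Hence $z_0$ gives an equivariant section of $\mathcal Z_Q/U$ over $\mathbb A^1$. By Lemma 3, it lifts to an equivariant section of $\mathcal Z_Q$. Its restriction to $S_m$ descends to an isomorphism $E_0\cong E$.

### Step 2: $E$ and $E_0$ are Zariski-locally isomorphic

We follow the induction of [CGP2, §4]. We claim that two tame torsors that are isomorphic over $F$ are isomorphic over $k(t_1,\dots,t_n)$. This is trivial for $n=0$.

Over $K_{n-1}[t_n^{\pm1}]$, both torsors are tame, hence Kummer by Step 1. By Theorem B, they are isomorphic over this ring. They are therefore isomorphic over $k(t_n)((t_1))\cdots((t_{n-1}))$. The induction hypothesis over the ground field $k(t_n)$ proves the claim.

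By (∗∗), $\operatorname{Isom}(E_0,E)$ now contains a generically trivial $\mathcal H$-torsor. A generically trivial torsor under a reductive group over a regular local ring containing a field is trivial [FP, Pa]. So this torsor is Zariski-locally trivial.

### Step 3: the isotropic case

We adapt Stavrova's diagonal argument [St]. It uses the following theorem of Česnavičius and Fedorov [CF, Theorem 4.2]: for a totally isotropic reductive group over a ring $B$, a torsor on $\mathbb P^1_B$ that is trivial at infinity is trivial on $\mathbb A^1_B$.

**Lemma 9.** *Let $\mathcal G$ be a totally isotropic reductive $X$-group to which the translation action of some $S_m$ lifts. Then every generically trivial $\mathcal G$-torsor $\mathcal Z$ is trivial.*

*Proof.* The case $n=0$ is trivial. By induction over the ground field $k(t_n)$, the torsor is trivial over $R[1/h(t_n)]$ for some $h\in k[t_n]$ with $h(0)\ne0$. Define
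$$a:X\times\mathbb G_m\to X,\qquad a(t,s)=(t_1,\dots,t_{n-1},s^mt_n).$$
The lifted action gives $a^*\mathcal G\cong\mathrm{pr}_X^*\mathcal G$. So $a^*\mathcal Z$ is a $\mathcal G$-torsor on $\mathbb G_{m,R}$, trivial outside the locus $h(s^mt_n)=0$.

As a polynomial in $s$, $h(s^mt_n)$ has unit leading and constant coefficients. This locus is therefore closed in $\mathbb P^1_R$ and avoids $0$ and $\infty$. Extend $a^*\mathcal Z$ to $\mathbb P^1_R$ by gluing with the trivial torsor. By [CF], the extension is trivial on $\mathbb A^1_R$. Restrict to $s=1$. ∎

Suppose $(G_E^\circ)_F\cong\mathcal H_F$ is totally isotropic. The projective scheme of strictly proper parabolic subgroups of $H$ then has an equivariant $F_m$-point. By Lemma 5 it has a fixed $k$-point. So $\mathcal H$ is totally isotropic over $X$. Lemma 9, applied to the torsor of Step 2, gives $E\cong E_0$. This completes part (2).

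### Step 4: Zariski forms of Kummer torsors are tame

Let $E$ be Zariski-locally isomorphic to a Kummer torsor. Pass to a ring $\ell[S_m]\subset R^t$ over which that Kummer torsor is trivial and $G^\circ$ is split. Then $E$ is Zariski-locally trivial.

The Zariski sheaf defined by $G/G^\circ$ is constant on this irreducible scheme. So the image in $E/G^\circ$ of a generic section of $E$ extends to a global section. Its preimage is a generically trivial $G^\circ$-torsor, which is trivial by Lemma 9. Hence $E$ is tame. Together with Step 2 and Theorem B, this proves part (1). ∎

## 6. Sharpness

**Example 1: inseparable levels are necessary.** This is a variant of the examples in [CGP, §4]. Suppose $p>1$ divides the degree of a finite Galois extension $\ell/k$. The norm-one torus $G$ of $\ell/k$ is anisotropic and contains $\mu_p$.

For $n\ge1$, a projection $D_p\to\mu_p\subset G$ gives a Kummer torsor violating (c′). By Theorem B, its restriction to $F$ is a tame torsor that comes from no tame loop torsor.

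With Theorem A(1), this shows that Kummer and tame loop torsors coincide for all $G$ *if and only if* $\operatorname{Gal}(k_s/k)$ has order prime to $p$.

**Example 2: a tame toral torsor need not be Kummer.** Let $\Delta$ be a quaternion division algebra over a field $k$ of characteristic $2$. Put $R=k[x^{\pm1},y^{\pm1}]$ and $\Lambda=\Delta\otimes R$. Choose noncommuting $a,b\in\Delta$. Following Ojanguren and Sridharan [OS], put
$$J=\{(g,h)\in\Lambda^2:(x+a)g=(y+b)h\}.$$
Since $(x+a)(y+b)-(y+b)(x+a)=ab-ba$ is a unit, $J\oplus\Lambda\cong\Lambda^2$ as right modules. So $J$ is Zariski-locally free of rank one.

Write $\bar a,\bar b$ for the quaternion conjugates. The module $J$ contains
$$\bigl((x+\bar a)(y+b),\ (x+a)(x+\bar a)\bigr)\quad\text{and}\quad\bigl((y+b)(y+\bar b),\ (y+\bar b)(x+a)\bigr).$$
Suppose $(g,h)$ generates $J$. Top and bottom degrees are additive in the domain $\Lambda$. After multiplying by a monomial, we therefore have $g\in\Delta[y^{\pm1}]$ and $h\in\Delta[x^{\pm1}]$. Comparing the coefficients of $x$ and of $y$ in $(x+a)g=(y+b)h$ gives $(g,h)=(y+b,x+a)c$ with $c\in\Delta^\times$. This forces $ab=ba$. So $J$ is not free.

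The algebra $\operatorname{End}_\Lambda(J)$ is thus a Zariski form of $\Lambda$. It is not isomorphic to $\Lambda$, by Morita theory and $\operatorname{Pic}(R)=0$. By Theorem C(1), its $\mathrm{PGL}_2$-torsor is tame and not Kummer.

The torsor is nevertheless toral. The reduced trace is surjective, and in characteristic $2$ an element of trace $1$ generates a quadratic étale subalgebra.

**Example 3: the group $T[q]$ in Theorem D cannot be omitted, even for a split torus.** Let $k$ be separably closed of characteristic $2$, with a nonsquare $b\in k$. Let $G\subset\mathrm{GL}_2$ be generated by the scalars and
$$\sigma=\begin{pmatrix}0&b\\1&0\end{pmatrix}.$$
Then $G^\circ=\mathbb G_m$, $G/G^\circ=\mathbb Z/2$ and $\sigma^2=b$. Over $R=k[t^{\pm1}]$, consider
$$R'=R[w]/(w^2+tw+b)=k[w^{\pm1},(w^2+b)^{-1}].$$
This is a connected étale double cover with trivial Picard group and involution $\tau(w)=b/w$. The element $c_\tau=w^{-1}\sigma$ satisfies $c_\tau\tau(c_\tau)=1$. It defines a torsor $E$ split by $R'$, with $G_E^\circ=\mathbb G_m$ and $E/G^\circ=\operatorname{Spec}R'$.

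Suppose $E$ came from a continuous homomorphism $\pi_1(X)\to G(k)$. Since $E/G^\circ$ is nontrivial, some element $a\sigma$ with $a\in k^\times$ would have finite order. Then $a^2b$ would be a root of unity, necessarily of odd order, and $b$ would be a square.

So $E$ is not a loop torsor, even in the unrestricted sense, although it satisfies the hypotheses of [CGP, Theorem 4.3(ii)] in the arXiv version. Step 1 of the proof there uses a $\pi_1(X)$-equivariant section of $X^{sc}\to\operatorname{Spec}k_s$, which need not exist.
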